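# Parameterized differential Galois groups over K(x) for arbitrary differential fields K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be any differential field of characteristic zero. We show that every linear differential algebraic group generated by finitely many $K$-rational elements of its Lie algebra is the parameterized Galois group of an explicit Fuchsian system over $K(x)$. For $K=k((t))$ we prove a version that strictly contains Bachmayr's realization theorem. We deduce complete solutions of the parameterized inverse problem in three settings: connected algebraic groups and connected commutative groups over arbitrary $K$; all algebraic groups over $k((t))$ and over algebraically closed $K$; and all groups over algebraically closed, Picard–Vessiot closed ordinary differential fields.

## 1. Introduction

Let $K$ be a field of characteristic zero with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, $m\ge1$. Give $K(x)$ the further derivation $\partial=d/dx$, and set $\delta_i x=0$. A *$\Delta$-group* is a linear differential algebraic group $G\le \mathrm{GL}_n$ over $K$. We write $\mathfrak g$ for its Kolchin Lie algebra, which is cut out in $M_n$ by the linearized equations of $G$.

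We say that $G$ *occurs over $K(x)$* if it is the Galois group of a parameterized Picard–Vessiot (PPV) ring of a system $\partial y=Ay$ over $K(x)$. The inverse problem asks which groups occur. Call $G$ *finitely generated* if, for some $\Delta$-field $L\supseteq K$, the group $G_L$ is the Kolchin closure of a finitely generated subgroup of $G(L)$.

### Previous results

* For **universal** $K$, a group occurs if and only if it is finitely generated (Mitschi–Singer [MS], Dreyfus [Dr]). Minchenko, Ovchinnikov and Singer studied this condition for unipotent and reductive groups [MOS1, MOS2].
* For universal $K$, a linear algebraic group occurs if and only if $G^\circ$ has no quotient $\mathbb G_a$ or $\mathbb G_m$, that is, $G^\circ$ is perfect (Singer [Si]). Singer asked whether this holds when $K$ is only differentially closed, or even just algebraically closed [Si, end of §3].
* For $K=k((t))$ with $\delta=d/dt$, Bachmayr [Ba, Theorem 5.2], extending [Ma], proved that $G$ occurs if $G_{\overline K}$ is generated by finitely many subgroups of three kinds: finite groups, subgroups of $\mathbb G_a$ generated by one rational element, and copies of the constant subgroup of $\mathbb G_m$. This covers groups generated by finitely many unipotent elements of $G(\overline K)$, and hence connected semisimple algebraic groups.
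* For algebraically closed $K$ and $m=1$, she determined which subgroups of $\mathbb G_a$ and $\mathbb G_m$ occur [Ba, Theorem 2.8].

These results are surveyed in [BW, Introduction]. I know of no stronger ones, and of no general realization theorem for noncommutative groups over a field such as $\mathbb Q(t)(x)$ or $\mathbb C(t)(x)$.

### New results

For $\Sigma\subseteq M_n(K)$ and $\Theta\subseteq\mathrm{GL}_n(K)$, let $\langle\Sigma;\Theta\rangle$ be the smallest $\Delta$-group $G$ with $\Sigma\subseteq\mathfrak g(K)$ and $\Theta\subseteq G(K)$. We omit $\Theta$ when it is empty.

Call a prime $p$ *good* for a finite set of matrices if $\sqrt p$ is not in the $\mathbb Q$-span of their eigenvalues. Square roots of primes are linearly independent over $\mathbb Q$, so all but finitely many primes are good.

**Theorem A.** *A $\Delta$-group $G$ over $K$ occurs over $K(x)$ in each of the following cases.*

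**(a)** *$K$ is arbitrary and $G=\langle A_1,\dots,A_r\rangle$ with $A_i\in M_n(K)$. For every good prime $p$, $G$ is the PPV group of*
$$\partial y=\sum_{i=1}^r\frac{A_i}{(x-i)^2-p}\;y. \tag{1}$$

**(b)** *$\overline{\mathbb Q}\subseteq K$ and $G=\langle A_1,\dots,A_r;\Gamma\rangle$, with $A_i\in M_n(K)$ and $\Gamma$ a finite subgroup of $\mathrm{GL}_n(K)$.*

**(c)** *$K=k((t))$, $\Delta=\{d/dt\}$, and $G_{\overline K}=\langle A_1,\dots,A_r;g_1,\dots,g_l\rangle$, with $A_i\in M_n(\overline K)$ and each $g_j\in \mathrm{GL}_n(\overline K)$ of finite order.*

Part (c) contains Bachmayr's theorem, since each of her infinite building blocks is generated by one element of its Lie algebra. The containment is strict. Consider
$$\left\{\begin{pmatrix}a&b\\0&1\end{pmatrix}:\ \delta(\delta a/a)=0\right\}=\langle te_{11},e_{12}\rangle .$$
The nontrivial homomorphism $\delta a/a$ on this group kills every subgroup of her three kinds. By (a), the group occurs already over $\mathbb Q(t)(x)$.

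**Theorem B.** *Suppose $\delta_1,\dots,\delta_m$ are linearly independent over $K$ (for $m=1$, that $\delta\neq0$). Let $G$ be a linear algebraic group over $K$. Assume that $G$ is connected, or that $G$ is defined over an algebraically closed subfield of $K$, or that $K=k((t))$ with $\Delta=\{d/dt\}$. Then $G$ occurs over $K(x)$ if and only if $G^\circ$ is perfect.*

In particular, Singer's question has a positive answer.

**Theorem C.** *Let $K$ be arbitrary. A connected commutative $\Delta$-group $G$ occurs over $K(x)$ if and only if $G_{\overline K}$ is generated by finitely many elements of $\mathfrak g(\overline K)$.*

Now let $m=1$, and let $\mathfrak a$ be the augmentation ideal of the coordinate ring $K\{G\}$. Then $\mathfrak a/\mathfrak a^2$ is a finitely generated $K[\delta]$-module. Its torsion submodule $T(G)$ is a finite-dimensional differential module over $K$, called *trivial* if it has a basis killed by $\delta$. The field $K$ is *PV-closed* if every finite-dimensional differential module over it is trivial.

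**Theorem D.** *Let $m=1$ and $\delta\ne0$.*

1. *A connected group $G$ with $T(G)$ trivial occurs over $K(x)$ if and only if it is finitely generated. For $K=k((t))$, it is enough that $T(G)$ become trivial over $\overline K$.*
2. *Let $K$ be algebraically closed. The groups that occur over $K(x)$ are exactly the finitely generated ones if and only if $K$ is PV-closed.*

Part 2 determines all algebraically closed ordinary differential fields over which the Dreyfus–Mitschi–Singer theorem holds. They include all differentially closed fields.

The difference between the rationality hypotheses in (a) and (c) is unavoidable.

**Theorem E.** *There is a connected unipotent group $G$ over $\mathbb C(t)$ that does not occur over $\mathbb C(t)(x)$, although over $\overline{\mathbb C(t)}$ it is generated by two unipotent elements, and also by two elements of its Lie algebra.*

We do not classify all groups that occur over $\mathbb C(t)(x)$ or $k((t))(x)$.

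## 2. Jets, generation and Galois groups

Put $D_s=\mathbb Q[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1,\dots,\epsilon_m)^{s+1}$. Let $J_s$ be the algebraic $K$-group $S\mapsto\mathrm{GL}_n(S\otimes D_s)$, viewed as a matrix group through its action on $K^n\otimes D_s$. For a $\Delta$-algebra $S$, the Taylor map
$$j_s:S\to S\otimes D_s,\qquad a\mapsto\sum_{|\alpha|\le s}\delta^\alpha(a)\,\epsilon^\alpha/\alpha!$$
is a ring homomorphism. We apply it entrywise to matrices. The matrix $j_sA$ is block triangular with diagonal blocks $A$, so **$j_sA$ and $A$ have the same eigenvalues**.

The map $j_s$ identifies $K[J_s]$ with the Hopf subalgebra of $K\{\mathrm{GL}_n\}$ of elements of order at most $s$. For a $\Delta$-group $G$ with ideal $I(G)$, let $G_s\le J_s$ be the algebraic group defined by $I(G)\cap K[J_s]$. Thus $G_0$ is the Zariski closure of $G$. The groups $G_s$ determine $G$, and $A\in\mathfrak g(K)$ if and only if $j_sA\in\operatorname{Lie}G_s$ for all $s$.

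The map $G_{s+1}\to G_s$ is surjective, since it is injective on coordinate rings. Its kernel lies in the vector group $\ker(J_{s+1}\to J_s)$. It is therefore a $G_0$-submodule of a direct sum of copies of the adjoint module $M_n$. In particular, all the $G_s$ have the same component group, which is that of $G$.

**Lemma 1.** *The group $\langle\Sigma;\Theta\rangle_s$ is the smallest algebraic subgroup of $J_s$ that contains $j_s\Theta$ and whose Lie algebra contains $j_s\Sigma$. The formation of $\langle\Sigma;\Theta\rangle$ commutes with extension of $K$.*

*Proof.* Let $u_1,u_2,\dots$ be indeterminates killed by $\Delta$. A *word* is a product $w_1\cdots w_l\in\mathrm{GL}_n(K[[u_1,\dots,u_l]])$ in which each $w_i$ is $\exp(\pm u_iA)$ with $A\in\Sigma$, or $g^{\pm1}$ with $g\in\Theta$. Let $I\subset K\{\mathrm{GL}_n\}$ be the $\Delta$-ideal of functions vanishing on all words. Up to renaming variables, words are closed under inversion and concatenation. Hence $I$ is a Hopf ideal. It is defined by $K$-linear conditions, so it commutes with extension of $K$.

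For an algebraic group $M$, we have $B\in\operatorname{Lie}M$ if and only if $\exp(uB)\in M(K[[u]])$. Also $j_s\exp(uA)=\exp(u\,j_sA)$. So an algebraic subgroup of $J_s$ has the two stated properties exactly when its ideal lies in $I\cap K[J_s]$. Applying this for all $s$ shows that $I$ is the ideal of $\langle\Sigma;\Theta\rangle$, and the lemma follows. ∎

We use the following standard description of Galois groups; see [CS, GGO, Ma]. Let $F\subseteq\Omega$ be $\partial\Delta$-fields, both with $\partial$-constants $K$. Let $Y\in\mathrm{GL}_n(\Omega)$ satisfy $(\partial Y)Y^{-1}\in M_n(F)$. Then $F\{Y,1/\det Y\}$ is a PPV ring, and every PPV ring arises this way. The ideal of its group $\mathrm{Gal}^\Delta(Y/F)$ consists of the elements of $K\{\mathrm{GL}_n\}$ vanishing at
$$Z(Y)=(Y\otimes1)^{-1}(1\otimes Y)\in\mathrm{GL}_n(\Omega\otimes_F\Omega).$$
The ordinary Picard–Vessiot group $\mathrm{Gal}(Y/F)$ has the same description with $K[\mathrm{GL}_n]$. Consequently
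$$\mathrm{Gal}^\Delta(Y/F)_s=\mathrm{Gal}(j_sY/F). \tag{2}$$
Both groups are unchanged when $Y$ is multiplied on the left by an element of $\mathrm{GL}_n(F)$. Both commute with algebraic extension of $K$. If $Y\in G(\Omega)$ for a $\Delta$-group $G$ over $K$, then $\mathrm{Gal}^\Delta(Y/F)\le G$, and likewise in the ordinary case.

## 3. Fuchsian systems: Theorem A(a) and (b)

The next proposition involves no parameters. It is a logarithmic counterpart of the description, by Biswas, Hai and dos Santos [BHS], of Galois groups of regular connections on trivial bundles. Its proof rests on the classical Fuchs relation.

**Proposition 2.** *Let $X$ be a smooth, projective, geometrically connected curve over $K$, with function field $E$. Let $x\in E$ be a local parameter at $o\in X(K)$, so that $E\subset K((x))$. Let $\omega_1,\dots,\omega_r$ be $K$-linearly independent rational $1$-forms, regular at $o$ and with at most simple poles. Put $\omega=\sum B_i\omega_i$ with $B_i\in M_N(K)$.*

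*Let $\Lambda\subset\overline K$ be the $\mathbb Q$-span of the eigenvalues of all residues of $\omega$, and assume $\Lambda\cap\mathbb Q=0$. Let $Y\in \mathrm{GL}_N(K[[x]])$ solve $dY=\omega Y$ with $Y(0)=1$. Let $M$ be the smallest algebraic group whose Lie algebra contains all the $B_i$. Then $Y\in M(K[[x]])$ and $\mathrm{Gal}(Y/E)=M$.*

*Proof.* We may assume $K=\overline K$. The right-invariant vector fields attached to the $B_i$ preserve the ideal of $M$. So for $f$ in this ideal, all derivatives of $f(Y)$ vanish at $x=0$. Hence $Y\in M(K[[x]])$, and $H:=\mathrm{Gal}(Y/E)\le M$.

By Chevalley's theorem, $H$ is the stabilizer of a line $Kv$ in a representation $\rho:\mathrm{GL}_N\to\mathrm{GL}(V)$. Choose a basis of $V$ starting with $v$. Put $y=\rho(Y)v$, and let $\phi$ be its first coordinate, so $\phi(0)=1$. The Galois group multiplies $y$ by constants. By the Galois correspondence, $w=y/\phi$ and $\eta=d\phi/\phi$ are rational on $X$. They satisfy
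$$dw+\eta w=\rho_*(\omega)w. \tag{3}$$

At a point $P$ with local parameter $z$, write $w=z^{e_P}w_P$ with $w_P$ regular and nonzero at $P$. The first coordinate of $w$ is $1$, so $e_P\le0$. Equation (3) becomes
$$dw_P+(\eta+e_P\,dz/z)\,w_P=\rho_*(\omega)w_P .$$
Thus $\eta+e_P\,dz/z$ has at most a simple pole, and its residue $\lambda_P$ is an eigenvalue of $\rho_*(\operatorname{res}_P\omega)$. Such eigenvalues are integer combinations of eigenvalues of $\operatorname{res}_P\omega$, so $\lambda_P\in\Lambda$.

The residue theorem for $\eta$ gives
$$\sum_Pe_P=\sum_P\lambda_P\in\mathbb Z\cap\Lambda=0 .$$
Hence every $e_P$ is zero. So $w$ has no poles, and $w=w(o)=v$. Now (3) reads $\sum_i\rho_*(B_i)v\,\omega_i=v\,\eta$. Linear independence of the $\omega_i$ gives $\rho_*(B_i)v\in Kv$ for all $i$. Therefore $B_i\in\operatorname{Lie}H$, and $M\le H$. ∎

The hypothesis involves only eigenvalues, so it can be checked for all prolongations at once.

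**Proof of Theorem A(a).** Take $X=\mathbb P^1$, $o=0$ and $\omega_i=dx/((x-i)^2-p)$. The only poles of $\omega_i$ are $i\pm\sqrt p$, with residues $\pm1/(2\sqrt p)$. These $2r$ points are distinct and nonzero.

Let $Y$ be the fundamental matrix of (1) with $Y(0)=1$. Since $\Delta$ kills $\mathbb Q(x)$,
$$d(j_sY)=\Big(\sum_i j_s(A_i)\,\omega_i\Big)\,j_sY .$$
Here $\Lambda$ is $p^{-1/2}$ times the $\mathbb Q$-span of the eigenvalues of the $A_i$. As $p$ is good, $\Lambda\cap\mathbb Q=0$. Proposition 2 and Lemma 1 give $\mathrm{Gal}(j_sY/K(x))=G_s$ for all $s$. By (2), $\mathrm{Gal}^\Delta(Y/K(x))=G$. ∎

**Proof of Theorem A(b).** We use an equivariant system on a finite cover, as in the non-parameterized problem [Ha].

Every finite group is a Galois group over $\overline{\mathbb Q}(x)$. Choose a connected Galois cover $X\to\mathbb P^1$ over $\overline{\mathbb Q}$ with group $\Gamma$, unramified over $0$, and a point $o$ above $0$. Put $F=K(x)$ and $E=K(X)\subset\Omega=K((x))$. Then $E/F$ is Galois with group $\Gamma$, and $\Delta$ kills $\overline{\mathbb Q}(X)$.

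Let $p$ be good for the $A_i$. Choose points $P_1,Q_1,\dots,P_r,Q_r\in X(\overline{\mathbb Q})$ in distinct free orbits that avoid $o$. By Riemann–Roch there are $f_i\in\overline{\mathbb Q}(X)$ such that $f_i\,dx$ has simple poles at $P_i$ and $Q_i$, with residues $\pm1/\sqrt p$, and no other poles. Put
$$B=\sum_{i}\sum_{\gamma\in\Gamma}\gamma(f_i)\;\gamma A_i\gamma^{-1}\in M_n(E).$$
Here $\gamma(\cdot)$ is the Galois action and juxtaposition is matrix multiplication. Then $\gamma(B)=\gamma^{-1}B\gamma$ for all $\gamma\in\Gamma$.

Let $\partial Y=BY$ with $Y(0)=1$, and put $N=\langle\gamma A_i\gamma^{-1}:\gamma\in\Gamma,\ i\le r\rangle\le G$. The forms $\gamma(f_i)\,dx$ have disjoint nonempty sets of poles. As in (a), Proposition 2 gives $Y\in N(\Omega)$ and $\mathrm{Gal}^\Delta(Y/E)=N$.

By Hilbert 90, there is $P\in\mathrm{GL}_n(E)$ with $\gamma(P)=P\gamma$ for all $\gamma$. Put $W=PY$. The matrix
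$$(\partial W)W^{-1}=(\partial P)P^{-1}+PBP^{-1}$$
is $\Gamma$-invariant, so it has entries in $F$. Let $H=\mathrm{Gal}^\Delta(W/F)$.

We have $\Omega\otimes_F\Omega=\prod_{\gamma}S_\gamma$, where $S_\gamma\neq0$ is the quotient in which $1\otimes e=\gamma(e)\otimes1$ for all $e\in E$. In $S_\gamma$,
$$Z(W)=(Y\otimes1)^{-1}\,\gamma\,(1\otimes Y). \tag{4}$$
This lies in $G(S_\gamma)$, so $H\le G$. The factor $S_1=\Omega\otimes_E\Omega$ shows that $N\le H$. Then (4) shows that every $\gamma$ lies in $H(K)$. Hence $H=G$. ∎

## 4. Laurent series: Theorem A(c)

Let $K=k((t))$. Every finite extension of $K$ lies in a field $K'=k'((\pi))$, where $\pi^e=t$ and $k'/k$ is finite Galois and contains the $e$-th roots of unity. Put $z=x/\pi$. For $q\in k'$, put
$$F_q=\operatorname{Frac}k'[[\pi,z-q]]\ \subset\ \Omega_q=k'((z-q))((\pi)).$$
The derivations of $K'(x)$ extend to these fields as $\partial=\pi^{-1}\partial_z$ and $\delta=e^{-1}\pi^{-e}(\pi\partial_\pi-z\partial_z)$. The $\partial$-constants are $K'$.

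We use the following result, proved by patching and descent.

**Bachmayr's criterion** [Ba, Theorem 4.4 and Lemma 5.1(a)]. *Let $G$ be defined over $K$. Suppose $G_{K'}$ is generated by finitely many $\delta$-subgroups, each of which is, for every $q\in k'$, the group of a PPV ring over $F_q$ contained in $\Omega_q$. Then $G$ occurs over $K(x)$. A cyclic subgroup of $\mathrm{GL}_n(K')$ of order $d$ has this local property if $k'$ contains the $d$-th roots of unity.*

The new ingredient is a building block for an arbitrary element of the Lie algebra.

**Lemma 3.** *Let $A\in M_n(K')$, and suppose that the $\mathbb Q$-span $\Lambda$ of its eigenvalues satisfies $\Lambda\cap\mathbb Q=0$. For every $q\in k'$, the group $\langle A\rangle$ is the group of a PPV ring over $F_q$ contained in $\Omega_q$.*

*Proof.* Choose $N\ge1$ with $\pi^NA\in\pi M_n(k'[[\pi]])$. Put
$$f=\log\Big(1+\frac{\pi^N}{z-q}\Big)\in\Omega_q,\qquad Y=\exp(fA)\in\mathrm{GL}_n(\Omega_q).$$
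Both series converge $\pi$-adically. We have $\partial f,\delta f\in K'(x)$ and $\partial Y=(\partial f)AY$.

Fix $s$, and put $B=j_sA$ and $M=\langle A\rangle_s$. Since $B^i=j_s(A^i)$ and $\delta$ lowers valuations by at most $e$, the matrix $f^iB^i$ has valuation at least $i-se$. So $\exp(fB)$ converges. It lies in $M(\Omega_q)$, because it arises from $\exp(uB)\in M(K'[[u]])$ by the convergent substitution $u=f$.

The element $\nu=j_sf-f$ is nilpotent and has coefficients in $K'(x)$. We have $j_sY=\exp(\nu B)\exp(fB)$. By (2), it therefore suffices to show that the subgroup $H=\mathrm{Gal}(\exp(fB)/F_q)$ of $M$ equals $M$.

By Lemma 1, $M$ is the smallest algebraic group whose Lie algebra contains $B$, so it is commutative. Hence $H$ is the kernel of a representation $\rho$ of $M$. The matrix $U=\rho(\exp(fB))$ satisfies $U\otimes1=1\otimes U$, so its entries lie in $F_q$. It also satisfies $\partial U=(\partial f)\rho_*(B)U$.

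The inclusion $k'[[\pi]][[z-q]]\subset K'((z-q))$ gives a $K'(x)$-linear embedding, compatible with $\partial$,
$$F_q\hookrightarrow K'((z-q))=K'((w)),\qquad w=\frac{z-q}{z-q+\pi^N}.$$
Note that $\partial f=-\partial w/w$. Writing $U=\sum U_iw^i$, we obtain $\rho_*(B)U_i=-iU_i$. The eigenvalues of $\rho_*(B)$ lie in $\Lambda$, so $U_i=0$ for $i\ne0$. Thus $U_0$ is invertible and $\rho_*(B)=0$. So $B\in\operatorname{Lie}H$, and $H=M$. ∎

**Proof of Theorem A(c).** Replace each $A_i$ by $A_i/\sqrt p$ for a good prime $p$. This does not change $\langle A_i\rangle$, since $\sqrt p$ is a constant. Choose $K'$ containing the entries of all the $A_i$ and $g_j$, and the required roots of unity. By Lemma 1, $G_{K'}$ is generated by the groups $\langle A_i\rangle$ and the cyclic groups generated by the $g_j$. Now apply Lemma 3 and Bachmayr's criterion. ∎

## 5. Finitely generated groups are determined by a finite jet

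The next result allows us to replace generators defined over a large field by rational ones. It is a Frattini argument in the spirit of Gaschütz. We write $Z^1$ for the space of algebraic $1$-cocycles.

**Proposition 4.** *For a $\Delta$-group $G$, the following are equivalent.*

1. *$G$ is finitely generated.*
2. *For each finite-dimensional representation $V$ of $G_0$ over $\overline K$, the dimension of $Z^1(G_{s,\overline K},V)$ is bounded independently of $s$.*
3. *There is an $s_0$ such that, for every $\Delta$-field $L\supseteq K$, the only $\Delta$-subgroup $H\le G_L$ with $H_{s_0}=G_{s_0,L}$ is $G_L$.*

*Every group that occurs over $K(x)$ satisfies these conditions.*

The last assertion also follows from Dreyfus's analytic theorem [Dr]. We include an algebraic proof.

*Proof.* We may assume $K=\overline K$. The formation of $Z^1$ commutes with field extension.

(1)⇒(2). Let $g_1,\dots,g_d$ generate $G_L$. By Lemma 1, the $j_sg_i$ generate a Zariski-dense subgroup of $G_{s,L}$. A cocycle is determined by its values on them. So $\dim Z^1(G_s,V)\le d\dim V$.

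(2)⇒(3). Let $V_1,\dots,V_c$ be the composition factors of the $G_0$-module $M_n$. They remain simple over every $L$. The inflation maps $Z^1(G_s,V_i)\to Z^1(G_{s+1},V_i)$ are injective. By (2), there is an $s_0$ such that they are bijective for all $i$ and all $s\ge s_0$.

Work over $L$, which we may take algebraically closed. It suffices to show that $H_s=G_s$ implies $H_{s+1}=G_{s+1}$ when $s\ge s_0$. Put $N=\ker(G_{s+1}\to G_s)$. Then $G_{s+1}=NH_{s+1}$, and $N\cap H_{s+1}$ is a $G_0$-submodule of $N$.

Suppose this submodule is proper. Then some surjective module map $\lambda:N\to V_i$ vanishes on it. The formula
$$c(ah)=\lambda(a)\qquad(a\in N,\ h\in H_{s+1})$$
defines an algebraic cocycle on $N\rtimes H_{s+1}$, which descends to $G_{s+1}$. It is nonzero on $N$, so it is not inflated from $G_s$. This contradicts the choice of $s_0$.

(3)⇒(1). Choose $h_1,\dots,h_d\in G_{s_0}(K)$ generating a Zariski-dense subgroup; such elements exist in characteristic zero (cf. [PS, Lemma 5.13]). The $\Delta$-algebra $K\{G\}^{\otimes d}$ is a finite product of domains, one for each component of $G_{s_0}^d$. Let $L$ be the fraction field of the factor corresponding to the component containing $h=(h_i)$. Let $g_1,\dots,g_d\in G(L)$ be the tautological elements. Then $(j_{s_0}g_i)_i$ is the generic point of that component.

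Let $f_1,\dots,f_b\in K[G_{s_0}]$ be linearly independent. By density, there are group words $w_1,\dots,w_b$ with $\det\big(f_a(w_{a'}(h))\big)\ne0$. The same determinant is then nonzero at the generic point. Hence no nonzero element of $L[G_{s_0}]$ vanishes on the group generated by the $j_{s_0}g_i$. By (3), the $g_i$ generate $G_L$.

Finally, let $G$ be the PPV group of $\partial y=Ay$ over $K(x)$. We prove (2). Choose $\mathcal O=K[x,1/b]$ containing the entries of $A$. It then contains the entries of every $j_sA$.

Passing to the generic fibre is a fully faithful exact tensor functor from finitely generated $\mathcal O$-modules with connection to differential modules over $K(x)$. Its image is closed under subquotients. By formula (2) of §2 and the Tannakian form of Picard–Vessiot theory, $\operatorname{Rep}(G_s)$ therefore embeds fully faithfully and exactly into the category of connections over $\mathcal O$. The connection $\mathcal V$ attached to a $G_0$-module $V$ does not depend on $s$. So
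$$H^1(G_s,V)=\operatorname{Ext}^1_{G_s}(K,V)\hookrightarrow\operatorname{Ext}^1(\mathcal O,\mathcal V)=\mathcal V/\partial\mathcal V .$$
The last space is the first de Rham cohomology of a connection on a curve, which is finite-dimensional [De1, II.6]. Since $\dim Z^1\le\dim H^1+\dim V$, condition (2) follows. ∎

## 6. The classification theorems

We use the Borel–Serre lemma [BS, Lemme 5.11]: over an algebraically closed field of characteristic zero, a linear algebraic group has a finite subgroup meeting every component.

### Proof of Theorem B

If $G$ occurs, it is finitely generated by Proposition 4. Singer proved that a finitely generated algebraic group has perfect identity component [Si, Proposition 3.2].

Conversely, suppose $G^\circ$ is perfect. Then $\mathfrak l=\operatorname{Lie}G$ is perfect. Choose a $K$-basis $b_1,\dots,b_d$ of $\mathfrak l$. Since the derivations are independent, there are $t_1,\dots,t_m\in K$ with $\det(\delta_it_a)\ne0$. We claim that
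$$G^\circ=H:=\langle\, b_i,\ t_ab_i\ :\ i\le d,\ a\le m\,\rangle. \tag{5}$$

Clearly $H\le G^\circ$. Fix $s$, and let $\mathfrak L$ be the free $(K\otimes D_s)$-module spanned by the $j_sb_i$. It is the Lie algebra of the subgroup of $J_s$ defined by the equations of $G$ and their derivatives of order at most $s$. Hence
$$\operatorname{Lie}H_s\subseteq\operatorname{Lie}G_s\subseteq\mathfrak L .$$

Filter $\mathfrak L$ by the powers of the maximal ideal $\mathfrak n$ of $K\otimes D_s$. The associated graded Lie algebra is $\mathfrak l\otimes D_s$. Because $\mathfrak l$ is perfect, it is generated in degrees $0$ and $1$.

The $K$-space $\operatorname{Lie}H_s$ contains all $j_sb_i$ and all $(j_st_a-t_a)\,j_sb_i$. The elements $j_st_a-t_a$ span $\mathfrak n/\mathfrak n^2$. So the graded algebra of $\operatorname{Lie}H_s$ contains everything in degrees $0$ and $1$, and $\operatorname{Lie}H_s=\mathfrak L$. Since $(G^\circ)_s$ is connected, (5) follows.

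If $G$ is connected, apply Theorem A(a). In the other two cases, add a Borel–Serre subgroup to the generators and apply A(b) or A(c). ∎

### Proof of Theorem C

*Sufficiency.* Let $G_L=\langle A_1,\dots,A_r\rangle$ with $L/K$ finite Galois, and let $\sigma$ range over $\mathrm{Gal}(L/K)$. Choose $p$ good for all the $\sigma A_i$. Choose $a_i\in L$ such that the elements $\sigma a_i\pm\sqrt p$ are nonzero and pairwise distinct. For example, take $a_i=c\theta+c_i$ with $\theta$ a primitive element and suitable integers $c,c_i$.

Define $f_{i\sigma}\in xL[[x]]$ by $\partial f_{i\sigma}=((x-\sigma a_i)^2-p)^{-1}$. For $\delta\in\Delta$,
$$\delta f_{i\sigma}=-\delta(\sigma a_i)\big(\partial f_{i\sigma}-(\partial f_{i\sigma})(0)\big)\in L(x).$$
Put $Y=\exp\big(\sum f_{i\sigma}\,\sigma A_i\big)$. The $\sigma A_i$ commute and the sum is Galois invariant. So $Y\in\mathrm{GL}_n(K[[x]])$ and $(\partial Y)Y^{-1}\in M_n(K(x))$.

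As in Lemma 3, $j_sY$ differs from $\exp\big(\sum f_{i\sigma}\,j_s(\sigma A_i)\big)$ by a left factor in $J_s(L(x))$. Proposition 2 and Lemma 1 give $\mathrm{Gal}^\Delta(Y/L(x))=G_L$. Hence $\mathrm{Gal}^\Delta(Y/K(x))=G$.

*Necessity.* We may assume $K=\overline K$ and identify $G_0$ with $\mathbb G_m^a\times\mathbb G_a^b$, with coordinates $y_i,z_j$. Let $G=\mathrm{Gal}^\Delta(Y/K(x))$. Every $G_0$-torsor over $K(x)$ is trivial. After a gauge transformation we may thus assume $Y\in G_0(\Omega)$, so that $A=(\partial Y)Y^{-1}\in\operatorname{Lie}G_0\otimes K(x)$.

The $s$-th jet group of $G_0$ is $\mathbb G_m^a\times W$. Here $W$ is the vector group with coordinates $\delta^\alpha\log y_i$ for $0<|\alpha|\le s$ and $\delta^\alpha z_j$ for $|\alpha|\le s$. Its subgroup $G_s$ maps onto $\mathbb G_m^a$, so $G_s=\mathbb G_m^a\times W'$ for a subspace $W'$.

A linear form $\phi$ on $W$ vanishes on $W'$ if and only if $\phi(j_sY)\in K(x)$. Since $\Omega$ has no new $\partial$-constants, this holds if and only if its derivative $\phi_*(j_sA)\in K(x)$ has no nonzero residues.

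Partial fractions show that residues commute with $\Delta$, even at nonconstant poles. So the residues of $j_sA$ are the $j_sA_c$, where $A_c=\operatorname{res}_{x=c}A$. Thus $W'$ is spanned by the $W$-components of the $j_sA_c$. The jets of the standard basis vectors of $\operatorname{Lie}\mathbb G_m^a$ have zero $W$-component. These basis vectors and the finitely many nonzero $A_c$ therefore have jets spanning $\operatorname{Lie}G_s$, for every $s$. So they lie in $\mathfrak g(K)$ and generate $G$. ∎

### Proof of Theorem D

Let $m=1$ and $\delta\ne0$.

**Lemma 5.** *If $T(G)$ is trivial, then $j_s\mathfrak g(K)$ spans $\operatorname{Lie}G_s$ for every $s$.*

*Proof.* Put $\mathcal M=\mathfrak a/\mathfrak a^2$. Then $\mathfrak g(K)=\operatorname{Hom}_{K[\delta]}(\mathcal M,K)$. The module $\mathcal M$ is the increasing union of the spaces $(\operatorname{Lie}G_s)^*$, and the restriction of $A\in\mathfrak g(K)$ to $(\operatorname{Lie}G_s)^*$ is $j_sA$. So it suffices to show that $K[\delta]$-linear maps to $K$ separate the elements of $\mathcal M$.

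By the structure theorem over the principal ideal domain $K[\delta]$ [Ja, Ch. 3], $\mathcal M\cong T(G)\oplus K[\delta]^d$. The assertion holds for $T(G)$ by hypothesis. It holds for $K[\delta]$ because no nonzero operator kills $K$, which has infinite dimension over its constants. ∎

**Lemma 6.** *If $K$ is algebraically closed and PV-closed, then $G(K)$ has a finite subgroup meeting every component of $G$.*

*Proof.* By the Ritt–Raudenbush theorem, there is an $s$ such that $G$ is cut out on $\delta$-fields by the condition $j_sg\in G_s$. The isomorphic group $j_s(G)$ consists of the $\sum g_i\epsilon^i\in G_s$ with $\delta g_i=(i+1)g_{i+1}$ for $i<s$. These equations have order at most one. Replacing $G$ by $j_s(G)$, we may assume that
$$G(L)=\{g:j_1g\in G_1(L)\}$$
for all $\delta$-fields $L\supseteq K$.

The group $G_1$ lies in the first jet group $\tau G_0$ of $G_0$, and
$$\tau G_0(K)=(1+\epsilon\operatorname{Lie}G_0)\rtimes j_1G_0(K).$$
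Let $\Gamma_0\subset G_0(K)$ be a Borel–Serre subgroup. Finite groups have no higher cohomology with coefficients in $\mathbb Q$-vector spaces. Vanishing of $H^2$ shows that $\Gamma_0$ lifts isomorphically to a subgroup $\Gamma_1\subset G_1(K)$. Vanishing of $H^1$ gives $\Gamma_1=\beta\,j_1(\Gamma_0)\,\beta^{-1}$ for some $\beta\in1+\epsilon\operatorname{Lie}G_0$.

Consider $\mathcal T=\{h:j_1h\in G_1\beta\}$. The irreducible variety $G_1^\circ\beta\subseteq\tau G_0^\circ$ projects onto $G_0^\circ$. By the Pierce–Pillay axioms [PP], such a subvariety contains a point of the form $j_1h$ over a differentially closed field. So $\mathcal T$ is nonempty. For $h,h'\in\mathcal T$ we have $h'h^{-1}\in G$, so $\mathcal T$ is a $G$-torsor defined over $K$.

Pillay [Pi] proved that over an algebraically closed, PV-closed field, every torsor under a linear differential algebraic group has a rational point. Choose $h\in\mathcal T(K)$, and write $j_1h=c\beta$ with $c\in G_1(K)$. Then $h\in G_0(K)$ and
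$$j_1(h\Gamma_0h^{-1})=c\,\Gamma_1c^{-1}\subset G_1(K).$$
So $h\Gamma_0h^{-1}$ is the required subgroup. ∎

We now prove Theorem D. Every group that occurs is finitely generated, by Proposition 4.

(1) Let $G$ be connected and finitely generated, with $T(G)$ trivial. Take $s_0$ from Proposition 4. By Lemma 5, there are $A_1,\dots,A_r\in\mathfrak g(K)$ whose jets span $\operatorname{Lie}G_{s_0}$. Then $\langle A_1,\dots,A_r\rangle_{s_0}=G_{s_0}$, so $G=\langle A_1,\dots,A_r\rangle$. Theorem A(a) applies. For $K=k((t))$, run the same argument over $\overline K$ and apply A(c).

(2) Let $K$ be algebraically closed and PV-closed, and let $G$ be finitely generated. Then $T(G)$ is trivial. Choose $A_i$ as in (1), and a finite subgroup $\Gamma$ as in Lemma 6. The subgroup $\langle A_1,\dots,A_r;\Gamma\rangle$ has the same $s_0$-th jet group as $G$, so it equals $G$. Theorem A(b) applies.

If $K$ is not PV-closed, choose $0\neq P\in K[\delta]$ with no fundamental set of solutions in $K$. The group $\{y\in\mathbb G_a:Py=0\}$ is generated by a fundamental set of solutions in an extension field, so it is finitely generated. It does not occur, by [Ba, Theorem 2.8] or by Theorem C. ∎

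## 7. Proof of Theorem E

Let $K=\mathbb C(t)$, $\alpha=t^{1/3}$, $\beta=(t-1)^{1/3}$ and $L=K(\alpha,\beta)$. Put $Q=\mathrm{Gal}(L/K)\cong(\mathbb Z/3)^2$. Define
$$G=\left\{\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}:\ \delta(a/\alpha)=\delta(b/\beta)=\delta\big(c/(\alpha\beta)\big)=0\right\}.$$
This group is defined over $K$, since $\delta\alpha/\alpha$ and $\delta\beta/\beta$ lie in $K$. With $D=\operatorname{diag}(\alpha\beta,\beta,1)$, the group $D^{-1}G_LD$ is the constant Heisenberg group. Hence $G_L$ is generated by the Lie algebra elements $\alpha e_{12}$ and $\beta e_{23}$, and also by their exponentials.

Suppose $G$ is the group of a PPV ring $R$ over $K(x)$, with fundamental matrix $Y$. We derive a contradiction by a logarithmic Castelnuovo–de Franchis argument.

*Step 1: two closed forms with exact product.* Torsors under the unipotent group $G_0$ are trivial, so we may take $Y$ upper unitriangular. Put $E=L(x)$ and $W=D^{-1}YD\in\mathrm{GL}_3(R\otimes_KL)$. Write $u,v,w$ for the entries $W_{12},W_{23},W_{13}$, and put $df=\partial f\,dx+\delta f\,dt$.

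The matrix $Z(W)$ is killed by both derivations, so $(dW)W^{-1}$ has entries in $\Omega^1_{E/\mathbb C}$. These entries are
$$\omega_1=du,\qquad\omega_2=dv,\qquad\omega_3=dw-v\,du .$$
Thus $\omega_1$ and $\omega_2$ are closed, and $\omega_1\wedge\omega_2=d\omega_3$. The group $Q$ acts on $\omega_1,\omega_2$ by two characters that generate its dual group. Since $u,v\notin E$, each of $\partial u,\partial v\in L(x)$ has a nonzero residue.

*Step 2: passage to logarithmic forms.* Let $B$ be the smooth curve with function field $L$. Choose a $Q$-stable affine open set $S\subset B\times\mathbb A^1$ on which all $\omega_i$ are regular.

We use Deligne's mixed Hodge structure on $H^*(S,\mathbb C)$, with filtrations $\mathsf W$ and $\mathsf F$ [De2, §3.2]. Logarithmic $j$-forms on a normal-crossings compactification are closed and map isomorphically onto $\mathsf F^jH^j$. There is a $Q$-stable decomposition
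$$H^1(S,\mathbb C)=\mathsf W_1\oplus(\mathsf F^1\cap\overline{\mathsf F^1}).$$
For $i=1,2$, let $\eta_i$ be the logarithmic form representing the second component of $[\omega_i]$. It transforms under $Q$ as $\omega_i$ does.

Since $[\omega_1]\cup[\omega_2]=0$, the class of $\eta_1\wedge\eta_2$ lies in $\mathsf F^2\cap\overline{\mathsf F^2}\cap\mathsf W_3=0$. Therefore $\eta_1\wedge\eta_2=0$ as a form.

A general fibre of $S\to B$ is open in $\mathbb P^1$, so $\mathsf W_1$ restricts to zero on it. The class of $\omega_i$ restricts nontrivially, because of its nonzero residue. Hence each $\eta_i$ is nonzero on a general fibre.

*Step 3: the contradiction.* Write $\eta_2=g\eta_1$ with $g\in E^\times$. The two characters differ, so $g\notin\mathbb C$. Closedness gives $dg\wedge\eta_1=0$, so $\eta_1=h\,dg$ with $h\in E$. Then $dh\wedge dg=0$, so $E_0=\mathbb C(g,h)$ has transcendence degree one.

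Both $g$ and $h$ are eigenvectors of $Q$, so $Q$ acts on $E_0$. This action is faithful, because the action on the pair $\eta_1,\eta_2$ is faithful. The function $g$ is nonconstant on a general fibre of $S\to B$. So the curve with function field $E_0$ is dominated by $\mathbb P^1$, and is rational. This embeds $(\mathbb Z/3)^2$ in $\mathrm{PGL}_2(\mathbb C)$, whose finite abelian subgroups are cyclic or isomorphic to $(\mathbb Z/2)^2$. This is a contradiction. ∎
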